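\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{A short classification of the pointed Hopf algebras of dimension 32}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gra\~na's classification of the pointed Hopf
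algebras of dimension $32$ over an algebraically closed field of
characteristic $\neq 2$. Three presentations cover all those which are not
group algebras. They yield three one-parameter families and $161$ further
isomorphism classes. Two counts in the original statement are corrected,
from $7$ to $6$ and from $13$ to $12$.
\end{abstract}

\maketitle

\section{Introduction}

Kaplansky's tenth conjecture was disproved in \cite{AS1}, \cite{BDG} and
\cite{Ge} by infinite families of pointed Hopf algebras of a fixed dimension.
The pointed Hopf algebras of dimension $16$ were listed in \cite{CDR}.
Gra\~na \cite{G1} classified those of dimension $32$ and found three
continuous families, which Etingof and Gelaki \cite{EG} identified as duals
of triangular Hopf algebras. Related results are the description of pointed
Hopf algebras of rank one \cite{D,KR,Sc} and, in characteristic $0$, of the
Nichols algebras of dimension $<32$ \cite{G2}.

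The proof in \cite{G1} treats one group $\Gamma$ at a time. It lists
Yetter--Drinfeld modules modulo $\Aut\Gamma$, computes their Nichols
algebras, discards those of the wrong dimension, and lifts the remaining ones
individually. It uses $23$ tables and the list of groups of order $16$.

We shorten this in two ways. First, Lemma \ref{key} gives canonical
generators, their relations, and generation in degree one. No Nichols algebra
of dimension $>8$ has to be determined. Second, we count by means of the
kernel of the action of $\Gamma$ on the generators. This kernel is very small,
and $\Gamma$ is read off from it afterwards. We need neither the list of
groups of order $16$ nor their automorphisms, and three tables remain.

\begin{thm}\label{main}
Let $\kk$ be algebraically closed of characteristic $\neq2$, let $A$ be a
pointed Hopf algebra of dimension $32$ over $\kk$, and put $\Gamma=G(A)$.
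If $|\Gamma|=32$ then $A=\kk\Gamma$. Otherwise $A\simeq A(\cD)$ for a datum
$\cD$ as in Definition \ref{datum}, unique up to isomorphism, and every datum
occurs. The exact numbers of isomorphism classes are:
\begin{itemize}
\item $1$ for $\Gamma=C_2$ (Section \ref{s2});
\item $6$ for $C_2\times C_2$ and $12$ for $C_4$ (Section \ref{s4});
\item $6$ for $C_2^3$ (\S\ref{s8ab});
\item $51$ and one family for $C_2\times C_4$, and $31$ and two families for
$C_8$, each family being parametrized by $\kk$ (\S\ref{s8T}, \S\ref{s8ab});
\item $6$ for the dihedral group $\DD_4$ and $3$ for the quaternion group
$\HH$ (\S\ref{s8na});
\item $1,\,7,\,4,\,14,\,7$ for $C_2^4$, $C_2^2\times C_4$, $C_4^2$,
$C_2\times C_8$, $C_{16}$ respectively (Section \ref{s16});
\item $12$ in all for the non-abelian groups of order $16$ (Section \ref{s16}).
\end{itemize}
\end{thm}

The lists of \cite{G1} have $7$ entries for $\DD_4$ and $13$ for the
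non-abelian groups of order $16$. One of the former does not have dimension
$32$, and two of the latter are isomorphic; see Remarks \ref{rD4} and
\ref{rM16}. For comparison we record the names $V^i_j$, $W^i_j$, $Y^i_j$ that
our modules have in the arXiv version of \cite{G1}. Each of our algebras is
listed there, up to rescaling the generators, so Theorem \ref{main} implies
the main theorem of \cite{G1}.

\subsection{Notation and standard facts}

We fix roots of unity $\ii,\xi\in\kk$ of orders $4,8$. For a group-like
element $g$ of a Hopf algebra $H$, put
$P_g(H)=\{a:\Delta a=a\otimes1+g\otimes a\}$.

Let $\Gamma$ be a finite $2$-group. By a \emph{module} we mean a
finite-dimensional Yetter--Drinfeld module, that is, a representation
$V=\bigoplus_{g\in\Gamma}V_g$ with $t\cdot V_g=V_{tgt^{-1}}$. Its braiding is
$c(x\otimes y)=g\cdot y\otimes x$ for $x\in V_g$, and its \emph{support} is
$\{g:V_g\ne0\}$. We call $V$ \emph{diagonal} if it has a basis
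$x_1,\dots,x_n$ with
\[
x_i\in V_{g_i},\qquad g_i\cdot x_j=q_{ij}x_j .
\]
In that case the $g_i$ commute, and we write $N_i$ for the order of $q_{ii}$.
If $\Gamma$ is abelian, every module is a sum of lines $(g_i,\chi_i)$, of
degree $g_i$ and character $\chi_i$, and $q_{ij}=\chi_j(g_i)$.

Braided Hopf algebras $E$ are taken in the Yetter--Drinfeld category of
$\Gamma$. In the bosonization $E\#\kk\Gamma$ we have $txt^{-1}=t\cdot x$, and
a primitive element of $E_g$ lies in $P_g$. In the tensor algebra $T(V)$ the
space $V$ is primitive. A Hopf quotient of $T(V)\#\kk\Gamma$ is pointed, and
its group is the image of $\Gamma$. We use Bergman's diamond lemma \cite{Be}
and the following facts, valid in every characteristic.

\begin{enumerate}
\item[(F1)] (Nichols--Zoeller; see \cite[Ch.~3]{M}.) The dimension of a Hopf
subalgebra of a finite-dimensional Hopf algebra $H$ divides $\dim H$.
\item[(F2)] (Larson--Radford \cite{LR}.) If $\dim H<\infty$ and
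$\operatorname{Tr}S^2\ne0$, then $H$ is cosemisimple: there is
$\varphi\in H^*$ with $\varphi(1)=1$ and
$(\id\otimes\varphi)\Delta b=\varphi(b)1$ for all $b\in H$.
\item[(F3)] (Radford, Taft--Wilson; see \cite{AS3}, \cite[Ch.~5]{M}.) Let $A$
be finite-dimensional and pointed, with group $\Gamma$. For the coradical
filtration, $\gr A=R\#\kk\Gamma$, where $R$ is a graded braided Hopf algebra
with $R(0)=\kk$ whose space of primitives is $R(1)$. The natural maps
$P_g(A)/\kk(1-g)\to R(1)_g$ are bijective.
\item[(F4)] (See \cite[\S2]{AS3}.) The dual $R^*$ of this $R$ is a graded
braided Hopf algebra generated by $R(1)^*$.
\end{enumerate}

\subsection{The lifting procedure}

Our framework is the lifting procedure of Andruskiewitsch and Schneider
\cite{AS1}: find $R(1)$, show that it generates $R$, and lift the relations of
$R$ to $A$. Several ingredients are borrowed, although we prove all that we
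use of them. The skew derivations are due to Nichols \cite{N}. The passage to
$R^*$ comes from \cite[\S8]{AS2} and is also used in \cite{G1}.
Lemma \ref{key} is a form of a familiar observation, compare \cite[\S2]{G1},
and Lemma \ref{indep}(a),(b) is in \cite{AS1}.

The algebras themselves are known. Over abelian groups, our types C and T are
liftings of quantum linear spaces \cite{AS1}, and the modules of type C are
those called of symmetric type in \cite{BN}. Quadratic forms are used to sort
some of the liftings in \cite{G1}, and symmetric tensors play that role in
\cite{EG}. The description of the modules in \S\ref{s8na} follows \cite{G1}.

\subsection{Contents}

Section \ref{salg} constructs the algebras $A(\cD)$. Sections
\ref{s2}--\ref{s16} list the data $\cD$ according to the order of $\Gamma$;
they involve only groups and bilinear forms. Section \ref{scomp} shows that
the data classify the Hopf algebras.

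\section{The algebras that will occur}\label{salg}

\begin{lem}\label{key}
Let $H$ be a Hopf algebra whose dimension is a power of $2$. If
$a\in P_g(H)$ commutes with $g$, then $a\in\kk(1-g)$.
\end{lem}

\begin{proof}
The elements $g,a$ generate a commutative Hopf subalgebra $H'$. On it
$S^2=\id$, so $\operatorname{Tr}S^2=\dim H'$, which is nonzero in $\kk$ by
(F1). Applying (F2) to $a\in H'$ gives $a+\varphi(a)g=\varphi(a)1$.
\end{proof}

\begin{cor}\label{rel}
Let $V$ be diagonal with all $q_{ii}\ne1$, and let $T(V)\#\kk\Gamma\to H$ be a
Hopf algebra map with $\dim H=32$. Then, in $H$,
\begin{align*}
x_i^{N_i}&\in\kk(1-g_i^{N_i}),\\
x_ix_j-q_{ij}x_jx_i&\in\kk(1-g_ig_j)
\qquad\text{if } q_{ii}=q_{jj}=-1,\ q_{ij}q_{ji}=1 .
\end{align*}
\end{cor}

\begin{proof}
The first element is primitive in $T(V)$ by the quantum binomial formula. So
is the second, because the middle term of its coproduct is
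$(1-q_{ij}q_{ji})x_i\otimes x_j$. They are fixed by $g_i^{N_i}$ and $g_ig_j$
respectively, and Lemma \ref{key} applies.
\end{proof}

\begin{defn}\label{VA}
Let $A$ be pointed of dimension $32$, with group $\Gamma$. Conjugation by $g$
is diagonalizable on $P_g(A)$, and by Lemma \ref{key} its fixed space is
$\kk(1-g)$. Let $V_g$ be the sum of the other eigenspaces, and put
$V(A)=\bigoplus_gV_g$.
\end{defn}

Under conjugation $V(A)$ is a module, isomorphic to $R(1)$ by (F3). No choice
enters its definition, so isomorphisms of Hopf algebras preserve it. The
inclusion $V(A)\subset A$ extends to a Hopf algebra map
$T(V(A))\#\kk\Gamma\to A$.

We also need lower bounds for dimensions.

\begin{lem}\label{indep}
Let $E$ be a graded braided Hopf algebra such that $E(0)=\kk$ and $E(1)=V$ is
diagonal with all $q_{ii}\neq1$.
\begin{enumerate}
\item[(a)] The monomials $x^a=x_1^{a_1}\cdots x_n^{a_n}$, $0\le a_i<N_i$, are
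linearly independent.
\item[(b)] If $q_{ij}q_{ji}\ne1$ for some $i<j$, they do not span $E$.
\item[(c)] Suppose that $n=2$, $q_{11}=q_{22}=-1$, $q_{12}q_{21}\ne1$ and
$x_1^2=x_2^2=0$. Then the seven alternating words of length $\le3$ and
$(x_1x_2)^2$ are independent. If moreover $q_{12}q_{21}\ne-1$, all nine
alternating words of length $\le4$ are independent.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta_{a,b}:E(a+b)\to E(a)\otimes E(b)$ be the components of $\Delta$,
and write $\Delta_{1,b}(w)=\sum_ix_i\otimes\partial_iw$. Since $\Delta$ is
multiplicative,
\[
\partial_i(x_jw)=\delta_{ij}w+q_{ji}\,x_j\,\partial_iw .
\]

(a) Put $D^b=\partial_n^{b_n}\cdots\partial_1^{b_1}$. If $a$ and $b$ have the
same total degree, then $D^bx^a=0$ for $a\ne b$, while
$D^ax^a=\prod_i\prod_{l=1}^{a_i}(1+q_{ii}+\dots+q_{ii}^{l-1})\neq0$.

(b) The element $y=x_jx_i-q_{ji}x_ix_j$ satisfies $\partial_iy=0$ and
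$\partial_jy=(1-q_{ij}q_{ji})x_i$. Thus $y$ is nonzero and is killed by every
$D^b$ of degree $2$. By the proof of (a), it is not a combination of the $x^a$.

(c) The map $\partial=(\partial_1,\partial_2)$ takes the following values:
\begin{equation}\label{words}
\begin{aligned}
x_1x_2&\mapsto(x_2,\ q_{12}x_1),&
x_2x_1&\mapsto(q_{21}x_2,\ x_1),\\
x_1x_2x_1&\mapsto(x_2x_1-q_{21}x_1x_2,\ 0),&
x_2x_1x_2&\mapsto(0,\ x_1x_2-q_{12}x_2x_1),\\
(x_1x_2)^2&\mapsto(x_2x_1x_2,\ -q_{12}^2x_1x_2x_1),\quad&
(x_2x_1)^2&\mapsto(-q_{21}^2x_2x_1x_2,\ x_1x_2x_1).
\end{aligned}
\end{equation}
The two values in the first row are independent, as $1-q_{12}q_{21}\neq0$.
Hence so are those in the second row. Those in the third row are then nonzero,
and they are independent when $1-(q_{12}q_{21})^2\ne0$.
\end{proof}

\begin{defn}\label{datum}
A \emph{datum} $\cD$ consists of a group $\Gamma$ and a diagonal module
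$V\neq0$, with a parameter where indicated, of one of the following types.
The algebra $A(\cD)$ is the quotient of $T(V)\#\kk\Gamma$ by the displayed
relations.

\smallskip\noindent
\emph{Type} C (Clifford). Here $2^n|\Gamma|=32$, and $q_{ii}=-1$,
$q_{ij}q_{ji}=1$ for all $i,j$. The parameter is a $\Gamma$-invariant bilinear
form $\beta$ on $V$ such that, for $x\in V_g$ and $y\in V_h$, we have
$\beta(x,y)=-\beta(g\cdot y,x)$, and $\beta(x,y)=0$ if $gh=1$. The relations
are
\begin{equation}\label{cliff}
xy-(g\cdot y)x=\beta(x,y)(1-gh)\qquad(x\in V_g,\ y\in V_h).
\end{equation}

\noindent
\emph{Type} T (Taft). Here $|\Gamma|=8$, $n=1$ and $q_{11}=\pm\ii$. The
parameter is $\lambda\in\{0,1\}$, with $\lambda=0$ if $g_1^4=1$. The relation
is
\[
x_1^4=\lambda(1-g_1^4).
\]

\noindent
\emph{Type} $\mathrm A_2$. Here $\Gamma=C_2\times C_2$, $n=2$,
$q_{11}=q_{22}=q_{12}=-1$ and $q_{21}=1$. The relations are
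\[
x_1^2=x_2^2=0,\qquad(x_1x_2)^2+(x_2x_1)^2=0.
\]

An \emph{isomorphism} of data is a group isomorphism together with a
compatible isomorphism of modules. In type C it must preserve $\beta$, and in
type T the values of $\lambda$ must agree.
\end{defn}

\begin{prop}\label{exist}
$A(\cD)$ is a pointed Hopf algebra of dimension $32$ with group $\Gamma$, and
$V$ embeds in it.
\end{prop}

\begin{proof}
In types C and T the relations are skew-primitive, by the proof of Corollary
\ref{rel}, so they generate a Hopf ideal. It suffices to show that the
elements $x^at$, with $0\le a_i<N_i$ and $t\in\Gamma$, form a basis. In type T
this is clear if $\lambda=0$. If $\lambda=1$ then $g_1$ generates $\Gamma$, so
the relation is a central monic polynomial in $x_1$, and it is again clear.

In type C put $z_{ij}=\beta(x_i,x_j)(1-g_ig_j)$. Invariance of $\beta$ under
$g_l$ gives
\begin{equation}\label{inv}
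z_{ij}\ne0\ \Longrightarrow\ q_{li}q_{lj}=1=q_{il}q_{jl}\quad\text{for all }l .
\end{equation}
Let $Z$ be the group of elements of $\langle g_1,\dots,g_n\rangle$ which act
trivially on $V$. It is abelian and normal in $\Gamma$, and $z_{ij}\in\kk Z$
by \eqref{inv}. So the relations lie in $F=T(V)\otimes\kk Z$, a free algebra
over the commutative ring $\kk Z$. They amount to the reductions
\[
x_jx_i\to q_{ji}x_ix_j+z_{ji}\quad(j>i),\qquad x_i^2\to\tfrac12z_{ii}.
\]
The overlap $x_i^3$ is trivially resolvable. For $k>j>i$, the two reductions of
each remaining overlap differ, up to sign, by
\begin{align*}
x_kx_jx_i:&\quad (q_{kj}q_{ki}-1)z_{ji}x_k+(q_{kj}-q_{ji})z_{ki}x_j
 +(1-q_{ji}q_{ki})z_{kj}x_i,\\
x_jx_jx_i:&\quad \tfrac12(q_{ji}^2-1)z_{jj}x_i+(1+q_{ji})z_{ji}x_j,\\
x_jx_ix_i:&\quad \tfrac12(q_{ji}^2-1)z_{ii}x_j+(1+q_{ji})z_{ji}x_i.
\end{align*}
Every term vanishes by \eqref{inv}. Let $J$ be the ideal of $F$ generated by
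the relations. By the diamond lemma, the $x^a$ form a $\kk Z$-basis of $F/J$.
Since $\beta$ is invariant, $J$ is $\Gamma$-stable. Therefore
$A(\cD)=\bigoplus_{t\in Z\backslash\Gamma}(F/J)\,t$, as required.

In type $\mathrm A_2$, the graded braided Hopf algebra $E=T(V)/(x_1^2,x_2^2)$
has the alternating words as a basis. The element $r=(x_1x_2)^2+(x_2x_1)^2$ is
$\Gamma$-invariant and has trivial $\Gamma$-degree. By \eqref{words},
$\Delta_{1,3}r=0$ and $\Delta_{1,a-1}$ is injective for $a=2,3$. The identity
\[
(\Delta_{1,a-1}\otimes\id)\Delta_{a,4-a}\,r
=(\id\otimes\Delta_{a-1,4-a})\Delta_{1,3}\,r
\]
then shows that $r$ is primitive. Finally, $x_1r$ and $x_2r$ are the two
alternating words of length $5$. Hence $\dim E/(r)=1+2+2+2+1=8$.
\end{proof}

\begin{rem}\label{forms}
Let $\Gamma$ be abelian and let $V=\bigoplus_i(g_i,\chi_i)$ be of type C. Put
\[
I=\{ij:\ i\le j,\ \chi_i\chi_j=1,\ g_ig_j\ne1\}.
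\]
For $ij\in I$ we have $q_{ij}=-1$. So the admissible forms $\beta$ are exactly
the symmetric matrices $(\beta_{ij})$ whose entries with $i\le j$ vanish
outside $I$.
\end{rem}

\section{$\Gamma=C_2$}\label{s2}

Only type C occurs, with $n=4$. The condition $q_{ii}=-1$ forces every $g_i$
and every $\chi_i$ to be nontrivial, and then $I=\emptyset$. There is one
datum.

\section{$\Gamma$ of order $4$}\label{s4}

In type C we now have $n=3$.

\subsection{$\Gamma=C_2\times C_2$}

In type $\mathrm A_2$ the elements $g_1,g_2$ are distinct and nontrivial, so
they form a basis of $\Gamma$. This gives one datum ($V_2^4$).

A line $(g,\chi)$ with $\chi(g)=-1$ amounts to an ordering $(g,a,b)$ of the
three involutions, where $\ker\chi=\{1,a\}$. The group $\Aut\Gamma$ permutes
these orderings simply transitively. For two lines, the condition
$\chi'(g)\chi(g')=1$ says that $g=a'$ if and only if $g'=a$. This holds exactly
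when the orderings are equal or differ by a transposition. By parity, three
orderings cannot differ pairwise by transpositions. Hence a module of type C is
$M\oplus M\oplus M'$, where $M=(g,a,b)$ is fixed and $M'$ is one of
\[
(g,a,b),\quad(g,b,a),\quad(b,a,g),\quad(a,g,b)\qquad(W_2^1,\dots,W_2^4).
\]
The set $I$ is nonempty only in the third case. There $\beta$ is a pairing of
$M\oplus M$ with $M'$, and only its vanishing matters. This gives $5$ data of
type C, and $6$ in all.

\subsection{$\Gamma=C_4$}

Let $\Gamma=\langle s\rangle$, and let $\psi$ be the character with
$\psi(s)=\ii$.

\begin{lem}\label{C4}
Consider two lines over $C_4$ with $q_{11}\neq1$ and $q_{22}=-1$. If
$q_{11}=-1$ and $g_1,g_2$ have the same order, then $q_{12}q_{21}=1$. In every
other case $q_{12}q_{21}=\pm\ii$.
\end{lem}

\begin{proof}
Write $(g_j,\chi_j)=(s^{a_j},\psi^{b_j})$, so that
$q_{12}q_{21}=\ii^{a_1b_2+a_2b_1}$. If $q_{jj}=\pm\ii$, both $a_j$ and $b_j$
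are odd. If $q_{jj}=-1$, one of them is odd and the other is $2$ modulo $4$.
So the exponent is $2+2$ modulo $4$ in the first case of the statement, and is
odd in the others.
\end{proof}

Thus a module of type C is built either from the two lines $(s^{\pm1},\psi^2)$
or from the two lines $(s^2,\psi^{\pm1})$. Modulo inversion of $\Gamma$, the
multiplicities are $(3,0)$ or $(2,1)$. In the first case ($W_3^1,W_3^2$),
$\beta$ is an arbitrary pair of symmetric forms on $V_s$ and $V_{s^{-1}}$.
These are classified by their ranks, which gives $4+3\cdot2$ data. In the
second case ($W_3^3,W_3^4$), $\beta=0$. There are $12$ data.

\section{$\Gamma$ of order $8$}\label{s8}

\subsection{Type T}\label{s8T}

Here $V=(g,\chi)$ with $\chi(g)=\pm\ii$. The linear characters of $\DD_4$ and
$\HH$ take only the values $\pm1$, so $\Gamma$ is abelian. Fix $\chi(g)$. If
$\chi$ is injective, it identifies $\Gamma$ with $\langle\xi\rangle$ and
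determines $g$; moreover $\lambda=0$. Otherwise $\ker\chi=\{1,z\}$ and
$\Gamma=\langle g,z\rangle$. Then either $g^4=1$, $\Gamma=C_2\times C_4$ and
$\lambda=0$, or $g^4=z$, $\Gamma=C_8$ and $\lambda\in\{0,1\}$. The two values
of $\chi(g)$ together give $2$ data over $C_2\times C_4$ ($Y_5^1,Y_5^3$) and
$6$ over $C_8$ ($Y_6^5,Y_6^6,Y_6^8,Y_6^9$).

\subsection{Type C, abelian groups}\label{s8ab}

Now $V=(g_1,\chi_1)\oplus(g_2,\chi_2)$. Put
\[
\pi=(\chi_1,\chi_2):\Gamma\to\kk^\times\times\kk^\times,\qquad
K=\ker\pi,\qquad L=\pi(\Gamma),\qquad q=q_{12}.
\]
Type C means that $\pi(g_1)=(-1,q)$ and $\pi(g_2)=(q^{-1},-1)$. Suppose that
$q$ has order $N\ge4$. The exponent vectors $(N/2,1)$ and $(-1,N/2)$ have odd
determinant, so $|L|\ge N^2>8$, which is absurd. Hence $q=\pm1$.

We must classify the tuples $(\Gamma,\pi,g_1,g_2)$ up to isomorphism and up to
the \emph{flip} of the indices $1,2$. The flip exchanges the two coordinates of
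$L$. Call a tuple \emph{symmetric} if it is isomorphic to its flip. The next
lemma counts the forms.

\begin{lem}\label{orbits}
If the two lines are isomorphic, the number of data on $V$ is $1$ when
$I=\emptyset$, and $3$ otherwise. Suppose that they are not isomorphic.
\begin{enumerate}
\item[(a)] If $|I|\le2$, the number is $2^{|I|}$, except that it is $3$ when
$I=\{11,22\}$ and the tuple is symmetric.
\item[(b)] If $|I|=3$ and the tuple is symmetric, there are $4$ data with
$\beta_{11}\beta_{22}=0$. The others form a family $\cF$ with complete
invariant $\beta_{12}^2/(\beta_{11}\beta_{22})\in\kk$.
\end{enumerate}
\end{lem}

\begin{proof}
If the lines are isomorphic, $I$ is empty or full, and $\mathrm{GL}_2$ acts, so
the only invariant is the rank. Otherwise an automorphism of $(\Gamma,V)$
rescales the two lines, and it can also exchange them exactly when the tuple is
symmetric. Rescaling multiplies $(\beta_{11},\beta_{12},\beta_{22})$ by
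$(s^2,st,t^2)$, and any two of these factors can be prescribed. The exchange
swaps $\beta_{11}$ and $\beta_{22}$.
\end{proof}

\subsubsection*{The case $|K|=4$}
Here $L=\langle(-1,-1)\rangle$, so $q=-1$ and $\chi_1=\chi_2$ has order $2$.
Put $w=g_1g_2$ and $h=g_1^{-1}g_2$; both lie in $K$. The abelian group $\Gamma$
is obtained from $K$ by adjoining $g_1$ with $g_1^2=wh^{-1}$. So the tuple
amounts to an arbitrary pair $(w,h)\in K\times K$ modulo $\Aut K$, and the flip
replaces $h$ by $h^{-1}$.

For $K=C_2^2=\langle a,b\rangle$ there are five orbits. For
$K=C_4=\langle s\rangle$ each of $w,h$ matters up to inversion, so there are
nine. All but $(s,s)$ are symmetric, and the lines are isomorphic exactly when
$h=1$. The set $I$ records which of $g_1^2=wh^{-1}$, $g_1g_2=w$ and $g_2^2=wh$
are nontrivial.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\multicolumn{6}{|c|}{\text{TABLE 1: }|\Gamma|=8,\ |K|=4}\\\hline
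K&(w,h)&\Gamma&I&\text{Data}&\text{Name}\\\hline
C_2^2&(1,1)&C_2^3&\emptyset&1&V_4^1\\
&(a,a)&C_2^3&12&2&V_4^3\\
&(a,1)&C_2\times C_4&11,12,22&3&V_5^1\\
&(1,a)&C_2\times C_4&11,22&3&V_5^7\\
&(a,b)&C_2\times C_4&11,12,22&4+\cF&V_5^4\\\hline
C_4&(1,1)&C_2\times C_4&\emptyset&1&V_5^{35}\\
&(s^2,s^2)&C_2\times C_4&12&2&V_5^{39}\\
&(s^2,1)&C_2\times C_4&11,12,22&3&V_5^3\\
&(1,s^2)&C_2\times C_4&11,22&3&V_5^9\\
&(s,s)&C_2\times C_4&12,22&4&V_5^{13}\\
&(s,1)&C_8&11,12,22&3&V_6^1\\
&(1,s)&C_8&11,22&3&V_6^3\\
&(s^2,s)&C_8&11,12,22&4+\cF&V_6^2\\
&(s,s^2)&C_8&11,12,22&4+\cF&V_6^4\\\hline
\end{array}
\]

\subsubsection*{The case $|K|=2$}
Write $K=\{1,z\}$. If $q=1$ then $L=\{\pm1\}^2$, and the tuple modulo the flip
amounts to the unordered pair $g_1^2,g_2^2\in K$.

If $q=-1$ then $L$ is generated by $(-1,-1)$ and one of $(1,-1)$, $(\ii,\ii)$,
$(\ii,-\ii)$. Lift that element to $t\in\Gamma$, and define $u,v,h\in K$ by
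\[
g_1^2=u,\qquad g_2=g_1h,\qquad
t^2=\begin{cases}v&\text{in the first case,}\\ g_1v&\text{in the other two.}\end{cases}
\]
These elements do not depend on the lift, they are arbitrary, and they
determine the tuple. The flip preserves $L$, $u$ and $h$. In the three cases it
replaces $t$ by $tg_1$, $t$, $t^{-1}$, and so multiplies $v$ by $u$, $h$, $uh$
respectively. When this factor is $z$, the tuple is not symmetric and we take
$v=1$. In the tables a star runs over $\{1,z\}$.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\multicolumn{6}{|c|}{\text{TABLE 2: }|\Gamma|=8,\ |K|=2}\\\hline
L\ \ (q=1)&(g_1^2,g_2^2)&\Gamma&I&\text{Data}&\text{Name}\\\hline
\{\pm1\}^2&(1,1)&C_2^3&\emptyset&1&V_4^6\\
&(z,1)&C_2\times C_4&11&2&V_5^{10}\\
&(z,z)&C_2\times C_4&11,22&3&V_5^6\\\hline
L\ \ (q=-1)&(u,v,h)&&&&\\\hline
\{\pm1\}^2&(1,1,*)&C_2^3&\emptyset&1+1&V_4^2,V_4^4\\
&(1,z,*)&C_2\times C_4&\emptyset&1+1&V_5^{36},V_5^{40}\\
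&(z,1,*)&C_2\times C_4&11,22&4+4&V_5^2,V_5^8\\\hline
\langle(\ii,\ii)\rangle&(1,*,1)&C_2\times C_4&\emptyset&1+1&V_5^{22},V_5^{32}\\
&(1,1,z)&C_2\times C_4&\emptyset&1&V_5^{27}\\
&(z,*,1)&C_8&\emptyset&1+1&V_6^{13},V_6^{15}\\
&(z,1,z)&C_8&\emptyset&1&V_6^{17}\\\hline
\langle(\ii,-\ii)\rangle&(1,*,1)&C_2\times C_4&\emptyset&1+1&V_5^{24},V_5^{33}\\
&(1,1,z)&C_2\times C_4&12&2&V_5^{28}\\
&(z,*,z)&C_8&\emptyset&1+1&V_6^{16},V_6^{18}\\
&(z,1,1)&C_8&12&2&V_6^{14}\\\hline
\end{array}
\]

\subsubsection*{The case $K=1$}
The tuple is determined by $L$ and $q$. We have $I=\emptyset$, because
$g_i^2=1$, and also $g_1g_2=1$ if $q=-1$. If $L$ is cyclic, then $q=-1$ and
$L=\langle(\xi,\xi^j)\rangle$ with $j\in\{1,3,5,7\}$. Each of these groups is
stable under the flip, so we get $4$ data over $C_8$
($V_6^{23},\dots,V_6^{26}$). Otherwise, up to the flip, $L$ is generated by
$\{\pm1\}^2$ and either $(\ii,1)$ or $(\ii,\ii)$, and $q=\pm1$ is free. This
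gives $4$ data over $C_2\times C_4$ ($V_5^{23}$, $V_5^{34}$, $V_5^{37}$ and
$V_5^{25}$; the last is equivalent to $V_5^{30}$ under inversion of $\Gamma$).

\smallskip
We add the three cases and type T. This gives $3+3=6$ data over $C_2^3$,
$23+22+4+2=51$ data and one family over $C_2\times C_4$, and $14+7+4+6=31$
data and two families over $C_8$.

\subsection{Type C, $\Gamma=\DD_4$ or $\HH$}\label{s8na}

Let $\{1,z\}$ be the center, and note that $V_1=0$. If $V_z\ne0$, then $z$ acts
on it by $-1$. So $V=V_z$ is the irreducible representation of degree $2$, and
$\beta=0$. This is one datum for each group ($Y_7^4$, $Y_8^2$).

Otherwise the support is a noncentral class $\{g,gz\}$, and $V$ is induced from
a character $\chi$ of the centralizer $\langle g,z\rangle$ with $\chi(g)=-1$.
Take $0\ne x_1\in V_g$ and $x_2=t\cdot x_1$, where
$t\notin\langle g,z\rangle$. Then $q_{12}=q_{21}=-\chi(z)=\pm1$, so every such
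module is of type C. Since $\Aut\Gamma$ is transitive on the noncentral
elements of a given order, the invariants of $V$ are the order of $g$ and
$\chi(z)$.

If $\chi(z)=1$, then $g$ acts by $-1$ and $t$ exchanges $x_1$ and $x_2$.
Invariance means that $\beta_{11}=\beta_{22}$ and $\beta_{12}=\beta_{21}$. If
$g$ has order $4$, then $g\cdot gz=1$, so $\beta_{12}=0$ and $\beta_{11}$ is
free. After rescaling, this gives two data for each group ($Y_7^3$, $Y_8^1$).
If $g$ has order $2$, then $\beta_{11}=0$ and $\beta_{12}$ is free. This gives
two data for $\DD_4$ ($Y_7^1$).

If $\chi(z)=-1$, then $g$ has order $2$, so $\beta_{11}=\beta_{22}=0$. Since
$g$ acts on $x_1\otimes x_2$ by $-1$, we get $\beta=0$. This is one datum for
$\DD_4$ ($Y_7^2$).

The totals are $6$ for $\DD_4$ and $3$ for $\HH$.

\begin{rem}\label{rD4}
For $Y_7^3$, the list in \cite[\S5.4]{G1} also contains an algebra with
$x_1^2=z-1$ and $x_2^2=0$. Since $x_2=tx_1t^{-1}$, these relations force $z=1$.
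That entry has to be removed.
\end{rem}

\section{$\Gamma$ of order $16$}\label{s16}

Only type C occurs, with $n=1$. Thus $V=(g,\chi)$, where $g$ is central and
$\chi$ is a linear character with $\chi(g)=-1$. Such a module carries two data
if $\chi^2=1$ and $g^2\neq1$, and one otherwise. We classify the triples
$(\Gamma,g,\chi)$, abelian or not, all at once.

Let $2m$ be the order of $\chi$, and fix a root of unity $\zeta_{2m}$ of that
order. Put $K=\ker\chi$, a group of order $8/m$, and $u=g^2\in Z(K)$. If
$m\ge2$, then $K$ is abelian. In that case choose $t$ with
$\chi(t)=\zeta_{2m}$, let $\alpha\in\Aut K$ be conjugation by $t$, and write
$t^m=gv$ with $v\in K$. The elements $u,v$ lie in the fixed subgroup
$K^\alpha$. Also $\alpha^2=\id$, because $|K|\le4$ and $\alpha$ has $2$-power
order.

\begin{lem}\label{triples}
For $m=1$ the triples are classified by the pairs $(K,u)$ with $|K|=8$ and
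$u\in Z(K)$. For $m\ge2$ they are classified by the tuples
$(K,\alpha,u,\bar v)$ with $|K|=8/m$, $\alpha^2=\id$, $u\in K^\alpha$ and
\[
\bar v\in K^\alpha/\nu(K),\qquad\text{where }
\nu(l)=l\,\alpha(l)\cdots\alpha^{m-1}(l).
\]
\end{lem}

\begin{proof}
The group $\chi^{-1}(\pm1)$ is obtained from $K$ by adjoining a central element
$g$ with $g^2=u$, and any $u\in Z(K)$ is possible. This settles $m=1$.

Let $m\ge2$. Then $\chi^{-1}(\pm1)$ is abelian, and $\alpha$ extends to it by
$\alpha(g)=g$. The group $\Gamma$ is its cyclic extension of degree $m$ by an
element $t$ which acts as $\alpha$ and satisfies $t^m=gv$. Such an extension is
unique, and it exists whenever $\alpha^m=\id$ and $\alpha$ fixes $gv$
\cite[\S15.3]{H}. The only choice made was that of $t$. Replacing $t$ by $lt$,
with $l\in K$, keeps $\alpha$ and $u$ and multiplies $v$ by $\nu(l)$.
\end{proof}

For $m=1$ we therefore list the orbits of $\Aut K$ on $Z(K)$. Let $m=2$ and
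$\alpha=\id$. Then $\nu(K)$ is trivial for $K=C_2^2$, and has order $2$ for
$K=C_4$. Let $m=2$ and $\alpha\ne\id$. Then $\alpha$ is unique up to conjugacy
and $K^\alpha=\{1,z\}$. The group $\nu(K)$ is $K^\alpha$ for $K=C_2^2$, and is
trivial for $K=C_4$. For $m\ge4$ both $\alpha$ and $\nu$ are trivial.

This gives Table 3. There $a,b,z$ are involutions, and $s$ generates the cyclic
factor of order $4$ or $8$. The group $\Gamma$ is read off from $g^2=u$ if
$m=1$, and from $\Gamma=\langle K,t\rangle$, $t^{2m}=uv^2$ if $m\ge2$. We write
$\DD_4\circ C_4$ for the central product, and
$M_{16}=\langle y,b\mid y^8=b^2=1,\ byb=y^5\rangle$.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\multicolumn{6}{|c|}{\text{TABLE 3: }|\Gamma|=16}\\\hline
m&K&u\text{ or }(u,v)&\Gamma&\text{Data}&\text{Name}\\\hline
1&C_2^3&1&C_2^4&1&\text{---}\\
&&a&C_2^2\times C_4&2&Y_9^4\\\cline{2-6}
&C_2\times C_4&1,\ s^2&C_2^2\times C_4&1+2&Y_9^2,Y_9^5\\
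&=\langle a\rangle\times\langle s\rangle&a&C_4^2&2&Y_{10}^1\\
&&s&C_2\times C_8&2&Y_{11}^{10}\\\cline{2-6}
&C_8&1,\ s^4,\ s^2&C_2\times C_8&1+2+2&Y_{11}^4,Y_{11}^2,Y_{11}^{11}\\
&&s&C_{16}&2&Y_{12}^6\\\cline{2-6}
&\DD_4,\ \HH&1&K\times C_2&1+1&Y_{13}^9,Y_{13}^{11}\\
&&z&\DD_4\circ C_4&2+2&Y_{13}^5,Y_{13}^6\\\hline
2&C_2^2,\ \alpha=\id&(1,1),(1,a)&C_2^2\times C_4&1+1&Y_9^1,Y_9^3\\
&&(a,1),(a,a),(a,b)&C_2\times C_8&1+1+1&Y_{11}^7,Y_{11}^8,Y_{11}^3\\\cline{2-6}
&C_4,\ \alpha=\id&(1,1),(s^2,s)&C_4^2&1+1&Y_{10}^3,Y_{10}^2\\
&&(1,s),(s^2,1)&C_2\times C_8&1+1&Y_{11}^5,Y_{11}^9\\
&&(s,1),(s,s)&C_{16}&1+1&Y_{12}^4,Y_{12}^5\\\cline{2-6}
&C_2^2,\ \alpha\ne\id&(1,1)&C_2^2\rtimes C_4&1&Y_{13}^{10}\\
&&(z,1)&M_{16}&1&Y_{13}^1\sim Y_{13}^3\\\cline{2-6}
&C_4,\ \alpha\ne\id&(1,*)&C_4\rtimes C_4&1+1&Y_{13}^7,Y_{13}^8\\
&&(z,*)&M_{16}&1+1&Y_{13}^2,Y_{13}^4\\\hline
4&C_2&(1,*)&C_2\times C_8&1+1&Y_{11}^1,Y_{11}^6\\
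&&(z,*)&C_{16}&1+1&Y_{12}^2,Y_{12}^3\\\hline
8&1&(1,1)&C_{16}&1&Y_{12}^1\\\hline
\end{array}
\]
Collecting the rows by group gives $1,7,4,14,7$ data for $C_2^4$,
$C_2^2\times C_4$, $C_4^2$, $C_2\times C_8$, $C_{16}$, and $12$ for the
non-abelian groups.

\begin{rem}\label{rM16}
The modules $Y_{13}^1$ and $Y_{13}^3$ of \cite[Table 23]{G1} have
$\Gamma=M_{16}$, $g=y^2$, $\chi(b)=1$ and $\chi(y)=\pm\ii$. The automorphism
$y\mapsto y^3b$, $b\mapsto b$ fixes $y^2$ and exchanges the two characters. So
they give isomorphic Hopf algebras.
\end{rem}

\section{The list is complete}\label{scomp}

Together with Sections \ref{s2}--\ref{s16}, the next proposition proves
Theorem \ref{main}.

\begin{prop}
Every pointed Hopf algebra of dimension $32$ other than a group algebra is
isomorphic to $A(\cD)$ for a datum $\cD$, unique up to isomorphism.
\end{prop}

\begin{proof}
Let $A$ be such an algebra, let $\Gamma$ and $R$ be as in (F3), and put
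$V=V(A)\simeq R(1)$ and $d=\dim R=32/|\Gamma|$. Since $A\ne\kk\Gamma$, we have
$V\ne0$. By Definition \ref{VA}, $g$ fixes no nonzero vector of $V_g$. In
particular $V_1=0$ and $\Gamma\ne1$.

\smallskip
\emph{Step 1: $V$ is diagonal.} Suppose that two elements $g,h$ of the support
do not commute. Then $|\Gamma|\ge8$, so $\dim V\le d-1\le3$. The support
contains the three distinct noncentral elements $g$, $h$, $ghg^{-1}$.
Noncentral classes in a $2$-group have even size, so the support has at least
four elements, a contradiction. Thus the support generates an abelian
$2$-group, which acts diagonalizably on each $V_g$. Moreover all $q_{ii}\neq1$.

\smallskip
\emph{Step 2: $V$ is of one of the three types, and it generates $R$.}

Suppose first that $q_{ij}q_{ji}\ne1$ for some $i\neq j$. Over $C_2$ all
$q_{ij}$ equal $-1$, so $|\Gamma|\ge4$. Lemma \ref{indep}(a),(b) gives
$4\le\prod_lN_l<d\le8$. Hence $n=2$, $q_{11}=q_{22}=-1$, $d=8$ and
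$|\Gamma|=4$. In $R$ the elements $x_i^2$ are primitive of degree $2$, so they
vanish. By Lemma \ref{indep}(c), $q_{12}q_{21}=-1$ and the alternating words
span $R$. Lemma \ref{C4} excludes $\Gamma=C_4$. So $V$ is of type
$\mathrm A_2$, after renumbering.

Now suppose that $q_{ij}q_{ji}=1$ for all $i\ne j$. If $n\ge2$ and, say,
$N_1\ge4$, then $d\ge8$ and $\Gamma$ has an element of order $4$. This forces
$\Gamma=C_4$ and $(N_1,N_2)=(4,2)$, contrary to Lemma \ref{C4}. So either $n=1$
or all $q_{ii}=-1$.

By (F4), $R^*$ is generated by the dual basis $y_1,\dots,y_n$, which has
degrees $g_i^{-1}$ and the same matrix $(q_{ij})$. Apply Corollary \ref{rel} to
$R^*\#\kk\Gamma$. The elements $y_i^{N_i}$ and $y_iy_j-q_{ij}y_jy_i$ ($i\ne j$)
lie in $\kk\Gamma$ and have positive degree, so they vanish. Therefore
$d\le\prod_iN_i$. By Lemma \ref{indep}(a), equality holds and $V$ generates
$R$. If all $q_{ii}=-1$, then $d=2^n$ and $V$ is of type C. Otherwise $n=1$,
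and $d=N_1\ge4$ divides $|\Gamma|=32/d$. So $d=4$ and $V$ is of type T.

\smallskip
\emph{Step 3: the relations hold in $A$.} By Step 2, $V$ and $\Gamma$ generate
$\gr A$, so the Hopf algebra map $T(V)\#\kk\Gamma\to A$ is onto.

In type C, Corollary \ref{rel} gives \eqref{cliff} for a unique bilinear form
$\beta$ that vanishes on each $V_g\times V_{g^{-1}}$. Conjugating \eqref{cliff}
by elements of $\Gamma$ shows that $\beta$ is invariant. Replacing $(x,y)$ by
$(g\cdot y,x)$ changes the sign of the left side, so
$\beta(x,y)=-\beta(g\cdot y,x)$.

In type T, Corollary \ref{rel} gives the relation after rescaling $x_1$.

In type $\mathrm A_2$, it gives $x_1^2=x_2^2=0$. By the proof of Proposition
\ref{exist}, $(x_1x_2)^2+(x_2x_1)^2$ then lies in $P_1(A)$, which is zero by
Lemma \ref{key}.

In each case we obtain a surjection $A(\cD)\to A$. It is an isomorphism, since
both algebras have dimension $32$.

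\smallskip
\emph{Step 4: uniqueness.} Isomorphic data clearly give isomorphic algebras.
Conversely, let $\cD$ be any datum, with module $V$, and put $V'=V(A(\cD))$.
Then $V\subseteq V'$, because $q_{ii}\ne1$. By Step 2, $V'$ is also of one of
the three types, over the same group. If $V$ is of type C, its dimension is the
largest that these types allow, so $V=V'$. Otherwise the square of the braiding
is nontrivial on $V\otimes V$, so $V'$ is not of type C. Then $|\Gamma|$
determines its type and dimension, and again $V=V'$.

Hence an isomorphism between two algebras $A(\cD)$ restricts to an isomorphism
of their groups and modules. It preserves $\beta$ by \eqref{cliff}. It
preserves $\lambda$ because $\lambda=0$ exactly when $x_1^4=0$.
\end{proof}

\begin{thebibliography}{CDR}

\bibitem[AS1]{AS1} N. Andruskiewitsch and H.-J. Schneider,
\emph{Lifting of quantum linear spaces and pointed Hopf algebras of order
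$p^3$}, J. Algebra \textbf{209} (1998); arXiv:math/9803058.

\bibitem[AS2]{AS2} N. Andruskiewitsch and H.-J. Schneider,
\emph{Finite quantum groups and Cartan matrices},
Adv. Math. \textbf{154} (2000), 1--45.

\bibitem[AS3]{AS3} N. Andruskiewitsch and H.-J. Schneider,
\emph{Pointed Hopf algebras}, in: New Directions in Hopf Algebras,
MSRI Publ. \textbf{43} (2002), 1--68.

\bibitem[BDG]{BDG} M. Beattie, S. D\u{a}sc\u{a}lescu and L. Gr\"unenfelder,
\emph{On the number of types of finite-dimensional Hopf algebras},
Invent. Math. \textbf{136} (1999), 1--7.

\bibitem[Be]{Be} G. M. Bergman, \emph{The diamond lemma for ring theory},
Adv. Math. \textbf{29} (1978), 178--218.

\bibitem[BN]{BN} C.-G. Bontea and D. Nikshych,
\emph{Pointed braided tensor categories}, arXiv:1701.00510.

\bibitem[CDR]{CDR} S. Caenepeel, S. D\u{a}sc\u{a}lescu and \c{S}. Raianu,
\emph{Classifying pointed Hopf algebras of dimension $16$},
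Comm. Algebra \textbf{28} (2000).

\bibitem[D]{D} S. D\u{a}sc\u{a}lescu,
\emph{Pointed Hopf algebras with large coradical},
Comm. Algebra \textbf{27} (1999).

\bibitem[EG]{EG} P. Etingof and S. Gelaki,
\emph{On families of triangular Hopf algebras}, arXiv:math/0110043.

\bibitem[Ge]{Ge} S. Gelaki,
\emph{Pointed Hopf algebras and Kaplansky's 10th conjecture},
J. Algebra \textbf{209} (1998), 635--657.

\bibitem[G1]{G1} M. Gra\~na, \emph{Pointed Hopf algebras of dimension $32$},
Comm. Algebra \textbf{28} (2000); arXiv:math/0110033.

\bibitem[G2]{G2} M. Gra\~na, \emph{On Nichols algebras of low dimension},
arXiv:math/0004062.

\bibitem[H]{H} M. Hall, \emph{The theory of groups}, Macmillan, New York, 1959.

\bibitem[KR]{KR} L. Krop and D. E. Radford,
\emph{Finite-dimensional Hopf algebras of rank one in characteristic zero},
J. Algebra \textbf{302} (2006), 214--230.

\bibitem[LR]{LR} R. G. Larson and D. E. Radford,
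\emph{Finite-dimensional cosemisimple Hopf algebras in characteristic $0$ are
semisimple}, J. Algebra \textbf{117} (1988), 267--289.

\bibitem[M]{M} S. Montgomery, \emph{Hopf algebras and their actions on rings},
CBMS \textbf{82}, Amer. Math. Soc., 1993.

\bibitem[N]{N} W. D. Nichols, \emph{Bialgebras of type one},
Comm. Algebra \textbf{6} (1978), 1521--1552.

\bibitem[Sc]{Sc} S. Scherotzke,
\emph{Classification of pointed rank one Hopf algebras},
J. Algebra \textbf{319} (2008), 2889--2912.

\end{thebibliography}
\end{document}
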